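\documentclass[11pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,linkcolor=red,citecolor=blue]{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[A short proof of the Ward identities in LCFT]{A Short Proof of the Conformal Ward Identities for Liouville Theory on Compact Riemann Surfaces}
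\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Oikarinen's theorem that the correlation functions of Liouville Conformal Field Theory on a compact Riemann surface are smooth in the metric, and that their variations are smooth functions obeying the conformal Ward identities.

A diffeomorphism turns a displacement of the marked points into a change of the metric, and under a change of the metric the Green function has bounded derivatives of all orders. Joint smoothness in the metric and the points then follows from an elementary dimension-free estimate for Gaussian vectors. The rest of the theorem is obtained by differentiating one first order identity. The proof uses neither fusion estimates nor the Hilbert space of the theory, and the moduli need no separate treatment.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction and Main Result}

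\noindent In a conformal field theory, the response of the correlation functions to a change of the background metric is described by the Stress-Energy tensor (SE-tensor). The conformal Ward identities compute this response. They were found by Belavin, Polyakov and Zamolodchikov \cite{BPZ} in the plane, and by Eguchi and Ooguri \cite{EO} on compact surfaces, where the moduli contribute an additional term. These derivations take the differentiability of the correlation functions for granted. For a theory defined by a path integral, proving it is the main task.

\subsection{Conformal symmetry and the SE-tensor}

Throughout, $\Sigma$ is a closed connected oriented surface of genus at least two. A smooth metric $g$ on $\Sigma$ has volume measure $v_g$ and scalar curvature $K_g$, and it is called hyperbolic if $K_g=-2$. We fix $\gamma\in(0,2)$ and $\mu>0$, and put
\[
Q=\tfrac2\gamma+\tfrac\gamma2\,,\qquad c=1+6Q^2\,,\qquad \Delta_\alpha=\tfrac\alpha2\big(Q-\tfrac\alpha2\big)\,.
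\]
We also fix real numbers $\alpha_1,\dots,\alpha_N$ obeying the \emph{Seiberg bounds}
\begin{equation}\label{seiberg}
s:=\frac1\gamma\Big(\sum_j\alpha_j-Q\chi(\Sigma)\Big)>0\,,\qquad \alpha_j<Q\quad\text{for all }j\,.
\end{equation}
For distinct points $\bx=(x_1,\dots,x_N)$ we abbreviate $\bV=\prod_jV_{\alpha_j}(x_j)$, and we write $F(g,\bx)=\langle\bV\rangle_g$ for the correlation function of Liouville Conformal Field Theory (LCFT), defined in Section \ref{sec_lcft}. For an orientation preserving diffeomorphism $\psi$ and a smooth real function $\omega$ it satisfies
\begin{align}
F(\psi^*g,\bx)&=F(g,\psi(\bx))\,,\label{diffeo}\\
F(e^\omega g,\bx)&=\exp\Big(\frac{c}{96\pi}\int_\Sigma\big(|d\omega|_g^2+2K_g\omega\big)dv_g-\sum_j\Delta_{\alpha_j}\omega(x_j)\Big)F(g,\bx)\,.\label{weyl}
\end{align}

We use the inverse metric $g^{-1}$ as the coordinate on the space of metrics, which thereby becomes an open subset of a Fr\'echet space. As usual, a function on such a set is \emph{smooth} if all its iterated directional derivatives exist and are jointly continuous in the base point and the directions. For smooth symmetric contravariant $2$-tensors $f_k$ we write
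\[
D^nF[f_1,\dots,f_n]=\partial_{\eps_1}\cdots\partial_{\eps_n}\big|_0F(g_\eps,\bx)\,,\qquad g_\eps^{-1}=g^{-1}+\sum_k\eps_kf_k\,,
\]
and we extend $D^nF$ multilinearly to complex tensors. The correlation functions of the SE-tensor are the kernels of these forms:
\begin{equation}\label{defT}
(4\pi)^nD^nF[f_1,\dots,f_n]=\int_{\Sigma^n}\prod_{k=1}^nf_k^{a_kb_k}(z_k)\,\Big\langle\prod_{k=1}^nT_{a_kb_k}(z_k)\,\bV\Big\rangle_gdv_g(\bz)\,.
\end{equation}
Repeated tensor indices are summed. Once $F$ is known to be smooth, the Schwartz kernel theorem shows that \eqref{defT} defines a distribution on $\Sigma^n$.

\subsection{Ward identities in Liouville Conformal Field Theory}

The probabilistic construction of LCFT is due to David, Kupiainen, Rhodes and Vargas \cite{DKRV} on the sphere, and to Guillarmou, Rhodes and Vargas \cite{GRV} in higher genus. On the sphere, the Ward identities with one or two SE-tensors were proved in \cite{KRV}, smoothness in $\bx$ in \cite{Oik19}, and the Ward identities of all orders in \cite{KO}.

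The higher genus theorem was obtained by Oikarinen in \cite{Oik}, which is the work closest to ours. There, a perturbed metric is split into a Weyl factor, a diffeomorphism and a modular part by means of a non-linear Beltrami equation. The modular derivatives are computed at fixed $\bx$, using the formula for differentiating a Gaussian measure in its covariance and bounds on the variations of the Green function. They must then be differentiated in $\bx$. This produces integrals that do not converge absolutely, and these are treated with the cancellation scheme of \cite{Oik19} and the fusion estimates of \cite{KRV}.

A second proof of smoothness in $\bx$ was recently given by Wu and Xu \cite{WX}. It rests on Segal amplitudes, the Virasoro representation on the Liouville Hilbert space, and the differentiability theorem of \cite{BGKR}. That machinery is applied to conformal blocks in \cite{BGKRX}.

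\subsection{Main result}

Let $z$ be a conformal coordinate for $g$, and write $T(z)=T_{zz}(z)$. In Section \ref{sec_killing} we recall the Green function
\[
\cG(y,z)=\cG^y_{zz}(y,z)=\frac1{4\pi}\frac1{y-z}+\text{smooth}
\]
of the conformal Killing operator, and the finite rank projection $\Pi$ onto transverse traceless tensors, which are the directions of the moduli. As in \cite{Oik}, the modular term
\[
\Big\langle T_m(z_1)\prod_{k=2}^nT(z_k)\,\bV\Big\rangle_g
\]
is the kernel of $(4\pi)^nD^nF[\Pi f_1,f_2,\dots,f_n]$, where $f_k=f_k^{zz}\,\partial_z\otimes\partial_z$.

\begin{theorem}\label{main}
Assume the Seiberg bounds \eqref{seiberg}, and let $n\ge1$.
\begin{enumerate}
\item The correlation function $F(g,\bx)$ is jointly smooth in the metric $g$ and the distinct points $\bx$.
\item For every metric $g$ and every choice of indices, $\langle\prod_{k=1}^nT_{a_kb_k}(z_k)\bV\rangle_g$ is a smooth function of $(\bz,\bx)$ on the set where all $n+N$ points are distinct.
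\item If $g$ is hyperbolic, then on that set the modular term is smooth, and
\begin{align}
\frac1{4\pi}\Big\langle\prod_{k=1}^nT(z_k)\,\bV\Big\rangle_g
&=-\frac c{12}\sum_{i=2}^n\nabla_{z_i}^3\cG(z_i,z_1)\Big\langle\prod_{k\neq1,i}T(z_k)\,\bV\Big\rangle_g\label{ward}\\
&\quad-\sum_{i=2}^n\big(2\nabla_{z_i}\cG(z_i,z_1)+\cG(z_i,z_1)\nabla_{z_i}\big)\Big\langle\prod_{k=2}^nT(z_k)\,\bV\Big\rangle_g\nonumber\\
&\quad-\sum_{j=1}^N\big(\Delta_{\alpha_j}\nabla_{x_j}\cG(x_j,z_1)+\cG(x_j,z_1)\nabla_{x_j}\big)\Big\langle\prod_{k=2}^nT(z_k)\,\bV\Big\rangle_g\nonumber\\
&\quad+\frac1{4\pi}\Big\langle T_m(z_1)\prod_{k=2}^nT(z_k)\,\bV\Big\rangle_g\,.\nonumber
\end{align}
\end{enumerate}
\end{theorem}

\begin{remark}
In \cite{Oik} the second and third sums are printed with a plus sign. That formula is exactly what \eqref{ward} becomes when $T$ and $T_m$ are replaced by $-T$ and $-T_m$. With the convention \eqref{defT}, which is also the one stated in \cite{Oik}, the signs are as above. In a flat coordinate they give the usual poles $\Delta_\alpha(z-x)^{-2}+(z-x)^{-1}\partial_x$ of \cite{BPZ,KO}.
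\end{remark}

The simplification comes from never differentiating the path integral in $\bx$. By \eqref{diffeo}, the points can be held fixed at the cost of changing the metric. The derivative of the Green function $G_g(x,y)$ in $x$ is of size $|x-y|^{-1}$, whereas its derivatives in $g$ are bounded, so no singular integral arises. The idea of differentiating the covariance and bounding the variations of $G_g$ is taken from \cite{Oik}. We prove the bound directly for arbitrary families of metrics, and find that it gives all the regularity that is needed.

Parts (2) and (3) then follow from the infinitesimal form of \eqref{diffeo} and \eqref{weyl}, along the lines of the formal arguments in \cite{EO,Gaw}. Since this first order identity holds at every metric, it can be differentiated, and no Beltrami equation has to be expanded.

Sections \ref{sec_geometry} and \ref{sec_lcft} contain the background. Apart from textbook facts, we quote only the construction of LCFT, the independence of multiplicative chaos of its regularization, and the smoothness of the determinant of the Laplacian. The Green function is treated in Section \ref{sec_green}. Part (1) is proved in Section \ref{sec_correlation}, and parts (2) and (3) in Section \ref{sec_ward}.

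\section{Geometric background}\label{sec_geometry}

A \emph{smooth family} of functions or tensors is one that is jointly smooth in the point of $\Sigma$ and in a parameter $t$ ranging over an open subset of some $\R^d$. For a family of metrics $g_t$ we write $v_t,\Delta_t,\dots$ in place of $v_{g_t},\Delta_{g_t},\dots$. Our Laplacian is non-positive.

\begin{lemma}\label{poisson}
Let $g_t$ and $\phi_t$ be smooth families of metrics and functions, with $\int\phi_t\,dv_t=0$. Then the solutions of $\Delta_th_t=\phi_t$, $\int h_t\,dv_t=0$ form a smooth family.
\end{lemma}

\begin{proof}
For each $k$, the map $h\mapsto\Delta_th+\int h\,dv_t$ is an isomorphism of Sobolev spaces $H^{k+2}\to H^k$ that depends smoothly on $t$. Its inverse therefore also depends smoothly on $t$, and the claim follows by Sobolev embedding.
\end{proof}

\subsection{Conformal Killing operator}\label{sec_killing}

In a conformal coordinate we have
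\[
g=e^\sigma|dz|^2\,,\qquad g^{z\bar z}=2e^{-\sigma}\,,\qquad dv_g=e^\sigma d^2z\,,\qquad K_g=-4e^{-\sigma}\partial_z\partial_{\bar z}\sigma\,.
\]
On tensors with $p$ upper and $q$ lower indices, all equal to $z$, the covariant derivative is $\nabla_z=\partial_z+(p-q)\partial_z\sigma$, $\nabla_{\bar z}=\partial_{\bar z}$. We say that a tensor is \emph{of type $zz$} if it has the form $f^{zz}\partial_z\otimes\partial_z$. The conformal Killing operator sends a vector field $u=u^z\partial_z$ to the tensor of type $zz$ given by
\[
(Pu)^{zz}=2\nabla^zu^z=4e^{-\sigma}\partial_{\bar z}u^z\,.
\]
It is elliptic. It is injective, since $\Sigma$ has no non-zero holomorphic vector fields, and its range is the annihilator of the holomorphic quadratic differentials. Let $\Pi$ be the $L^2$-orthogonal projection onto the orthogonal complement of the range. Then
\begin{equation}\label{Pi}
\Pi f=\sum_r\eta_r\int_\Sigma f^{zz}q_r\,dv_g\,,
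\end{equation}
where $(q_r)$ is a basis of the holomorphic quadratic differentials and the $\eta_r$ are smooth. The Green operator $\cG$ is defined by
\begin{equation}\label{PG}
P\cG f=f-\Pi f\,,
\end{equation}
and its kernel by $(\cG f)^y(y)=\int\cG(y,z)f^{zz}(z)\,dv_g(z)$. Since $1/(\pi z)$ is a fundamental solution of $\partial_{\bar z}$, elliptic regularity shows that $\cG(y,z)$ is smooth off the diagonal, and that near the diagonal it differs from $\frac1{4\pi(y-z)}$ by a smooth function.

\subsection{Infinitesimal symmetries}

Given a complex vector field $u$ and a complex function $\omega$, we set
\begin{equation}\label{defL}
Lf=\cL_uf+\omega f\,,\qquad\cA(g)=\frac c{48\pi}\int_\Sigma\omega K_g\,dv_g\,,
\end{equation}
where $\cL_u$ is the Lie derivative. The operator $L$ is linear and local, and does not involve the metric. Whenever we differentiate in the metric, $u$ and $\omega$ are held fixed.

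\begin{lemma}\label{calculus}
Fix $g$, and take $u=u^z\partial_z$ and $\omega=\nabla_zu^z$. Let $f$ be of type $zz$.
\begin{enumerate}
\item[(a)] $Lg^{-1}=-Pu$.
\item[(b)] $Lf$ is of type $zz$, and for every $\tau_{zz}$ smooth near $\supp f$,
\[
\int(Lf)^{zz}\tau_{zz}\,dv_g=-\int f^{zz}\big(2(\nabla_zu^z)+u^z\nabla_z\big)\tau_{zz}\,dv_g\,.
\]
\item[(c)] $\cA(g)=-\frac c{48\pi}\int u^z\partial_zK_g\,dv_g$ and $D\cA[f]=-\frac c{48\pi}\int f^{zz}\nabla_z^3u^z\,dv_g$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use $(\cL_uf)^{ab}=u^e\nabla_ef^{ab}-f^{eb}\nabla_eu^a-f^{ae}\nabla_eu^b$. The $zz$, $z\bar z$ and $\bar z\bar z$ components of $\cL_ug^{-1}$ are $-2\nabla^zu^z$, $-\omega g^{z\bar z}$ and $0$, which gives (a). The only non-zero component of $Lf$ is $u^z\nabla_zf^{zz}-f^{zz}\nabla_zu^z$, and (b) follows on integrating by parts. Finally, a traceless variation $f$ of $g^{-1}$ leaves $v_g$ unchanged to first order and changes $K_g$ by $-\nabla_a\nabla_bf^{ab}$ \cite[1.174]{Besse}. Both formulas in (c) are now integrations by parts.
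\end{proof}

\section{Liouville Conformal Field Theory}\label{sec_lcft}

This section collects known results. Our normalizations are those of \cite{GRV}.

\subsection{Gaussian Free Field}

Let $G_g$ be the Green function, determined by
\[
\Delta_gG_g(\cdot,y')=-2\pi\delta_{y'}+\frac{2\pi}{v_g(\Sigma)}\,,\qquad\int G_g(y,y')\,dv_g(y)=0\,.
\]
If $d_g$ denotes the distance, then $G_g+\log d_g$ extends continuously to the diagonal. We call its value there $W_g(y)$. The Gaussian Free Field $X_g$ is the centred Gaussian distribution with covariance $G_g$. Its averages $X_{g,\delta}(y)$ over the geodesic circles of small radius $\delta$ satisfy, uniformly on $\Sigma$,
\begin{align}
\E\,X_{g,\delta}(y)X_{g,\delta}(y')&=-\log\max\big(d_g(y,y'),\delta\big)+O(1)\,,\label{cov}\\
\E\,X_{g,\delta}(y)^2&=-\log\delta+W_g(y)+o(1)\,.\label{var}
\end{align}
A centred Gaussian field $Y$ is \emph{H\"older-regular} if $\E|Y(y)-Y(y')|^2\le Cd_g(y,y')^\epsilon$ for some $C,\epsilon>0$. Such a field has a continuous version. Each $X_{g,\delta}$ is H\"older-regular.

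\subsection{Gaussian Multiplicative Chaos}

The limit
\[
M_g=\lim_{\delta\to0}e^{\gamma X_{g,\delta}-\frac{\gamma^2}2\E X_{g,\delta}^2}\,v_g
\]
exists in probability for the weak topology. Almost surely it has full support and no atoms. See \cite{Kah,RV} and \cite[Section 3]{GRV}. The following result of Junnila and Saksman \cite[Theorem 1.1]{JS}, stated here for $\Sigma$, allows us to change the regularization.

\begin{proposition}\label{unique}
Let $Y_k$ and $\tilde Y_k$ be H\"older-regular fields on $\Sigma$, with covariances $C_k$ and $\tilde C_k$. Suppose that $C_k-\tilde C_k$ is bounded uniformly in $k$, and tends to zero uniformly outside every neighbourhood of the diagonal. If $e^{\tilde Y_k-\frac12\E\tilde Y_k^2}v_g$ converges in law to an almost surely non-atomic measure, then $e^{Y_k-\frac12\E Y_k^2}v_g$ converges in law to the same limit.
\end{proposition}

\subsection{Liouville correlation functions}

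Put $Z(g)=\big(v_g(\Sigma)/{\det}'(-\Delta_g)\big)^{1/2}$, where ${\det}'$ is the zeta-regularized determinant without the zero eigenvalue. For a smooth family of Laplacians whose kernels have constant dimension, ${\det}'$ is a smooth positive function of the parameter \cite[Section 9.6]{BGV}. Hence $Z(g_t)$ is smooth in $t$ for every smooth family $g_t$.

The correlation function is defined by
\begin{align*}
F(g,\bx)=\lim_{\delta\to0}Z(g)\int_\R\E\Big[&\prod_j\delta^{\alpha_j^2/2}e^{\alpha_j(\phi+X_{g,\delta}(x_j))}\\
&\times\exp\Big(-\frac Q{4\pi}\int K_g(\phi+X_g)\,dv_g-\mu e^{\gamma\phi}\int e^{\frac{\gamma^2}2W_g}dM_g\Big)\Big]d\phi\,.
\end{align*}
By \eqref{var}, the measure in the last integral is the limit of $\delta^{\gamma^2/2}e^{\gamma X_{g,\delta}}v_g$. Let $k_g=\frac Q{4\pi}\int G_g(\cdot,y)K_g(y)\,dv_g(y)$, and set
\begin{align*}
H_{g,\bx}&=\gamma\sum_j\alpha_jG_g(\cdot,x_j)-\gamma k_g+\frac{\gamma^2}2W_g\,,\\
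S(g,\bx)&=\sum_{i<j}\alpha_i\alpha_jG_g(x_i,x_j)+\sum_j\Big(\frac{\alpha_j^2}2W_g(x_j)-\alpha_jk_g(x_j)\Big)+\frac Q{8\pi}\int k_gK_g\,dv_g\,.
\end{align*}

\begin{proposition}[{\cite[Section 4]{GRV}, \cite[Section 2.5]{KO}}]\label{construction}
Under the Seiberg bounds, the limit $F(g,\bx)$ exists in $(0,\infty)$ and satisfies \eqref{diffeo} and \eqref{weyl}. Moreover,
\begin{equation}\label{moment}
F(g,\bx)=\frac{\Gamma(s)}{\gamma\mu^s}\,Z(g)\,e^{S(g,\bx)}\,\E\Big[\Big(\int_\Sigma e^{H_{g,\bx}}dM_g\Big)^{-s}\Big]\,.
\end{equation}
\end{proposition}

Formula \eqref{moment} is the form in which the limit is constructed. One integrates out $\phi$, and applies the Girsanov theorem to the Gaussian variable $\sum_j\alpha_jX_{g,\delta}(x_j)-\frac Q{4\pi}\int K_gX_g\,dv_g$.

\section{Variation of Green function}\label{sec_green}

The logarithmic singularity of $G_g$ has the same coefficient for all metrics, so it should disappear when we differentiate in $g$. To prove this we use conformal coordinates that depend smoothly on the metric. Their existence is classical \cite{AB}. We recall how to build them from harmonic functions, in the manner of \cite{DK}.

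\begin{proposition}\label{green}
Let $g_t$ be a smooth family of metrics defined near $t=0$. For $t$ near $0$, the function $W_t(y)$ is smooth in $(t,y)$, and $G_t(y,y')$ is smooth in $(t,y,y')$ for $y\neq y'$. Moreover, there is a ball $B$ centred at $0$ such that
\begin{equation}\label{bounded}
\sup_{t\in B}\,\sup_{y\neq y'}\big|\partial_t^\beta G_t(y,y')\big|<\infty\qquad\text{for every multi-index }\beta\neq0\,.
\end{equation}
\end{proposition}

\begin{proof}
By compactness it is enough to treat $y'$ near a given point $p$.

\emph{Coordinates.} Let $w$ be a conformal coordinate for $g_0$ with $w(p)=0$, and let $O$ be a small coordinate disc centred at $p$. Choose $h\in C^\infty(\Sigma)$ with $h=\operatorname{Re}w$ on $O$ and $\int h\,dv_0=0$. By Lemma \ref{poisson}, the zero-mean solutions of
\[
\Delta_th_t=(\Delta_0h)\,\frac{dv_0}{dv_t}
\]
form a smooth family, with $h_0=h$. Each $h_t$ is $g_t$-harmonic on $O$. Thus
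\[
w_t(y)=h_t(y)+i\int_p^y*_tdh_t
\]
is $g_t$-holomorphic on $O$ and smooth in $(t,y)$, and $w_0=w$. After shrinking $O$ and the range of $t$, all derivatives of $w_t$ are bounded, and $w_t-w$ is $\frac12$-Lipschitz in the coordinate $w$. Hence
\begin{equation}\label{bilip}
|w_t(y)-w_t(y')|\ge\tfrac12|w(y)-w(y')|\qquad\text{for }y,y'\in O\,.
\end{equation}
So $w_t$ is a coordinate on $O$, and $g_t=e^{\sigma_t}|dw_t|^2$ for a smooth family $\sigma_t$.

\emph{The regular part.} Take $\theta\in C_c^\infty(O)$ equal to $1$ on an open neighbourhood $O'$ of $p$. For $y\in\Sigma$ and $y'\in O'$ define $R_t$ by
\begin{equation}\label{split}
G_t(y,y')=-\theta(y)\log|w_t(y)-w_t(y')|+R_t(y,y')\,.
\end{equation}
When we apply $\Delta_t$ in $y$, the Dirac masses cancel and leave
\[
\Delta_tR_t(\cdot,y')=\frac{2\pi}{v_t(\Sigma)}+[\Delta_t,\theta]\log|w_t(\cdot)-w_t(y')|\,.
\]
This is smooth in $(t,y,y')$, because the coefficients of the commutator vanish on $O'$. The integral
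\[
\int R_t(y,y')\,dv_t(y)=\int_\C\big((\theta e^{\sigma_t})\circ w_t^{-1}\big)\big(\zeta+w_t(y')\big)\log|\zeta|\,d^2\zeta
\]
is smooth in $(t,y')$. Lemma \ref{poisson}, with parameter $(t,y')$, now shows that $R_t(y,y')$ is smooth in all variables. Since $W_t(y')=R_t(y',y')+\frac12\sigma_t(y')$, both smoothness claims follow.

\emph{The singular part.} For $\beta\neq0$, the function $\partial_t^\beta\log|w_t(y)-w_t(y')|$ is the real part of a polynomial in the quotients
\[
\frac{\partial_t^{\beta'}w_t(y)-\partial_t^{\beta'}w_t(y')}{w_t(y)-w_t(y')}\,,\qquad0\neq\beta'\le\beta\,.
\]
These are bounded, by \eqref{bilip} and the mean value theorem. Together with \eqref{split}, this gives \eqref{bounded} for $y'$ in a compact neighbourhood of $p$.
\end{proof}

\section{Variation of correlation functions}\label{sec_correlation}

\subsection{A dimension-free estimate}

Let $B\subset\R^d$ be an open ball centred at $0$. Given constants $\mathbf{C}=(C_\beta)_{\beta\neq0}$, let $\cK(\mathbf C)$ be the set of smooth functions $U:B\to[0,\infty)$ such that
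\[
|\partial_t^\beta U|\le C_\beta\,U\qquad\text{for all }\beta\neq0\,.
\]

\begin{lemma}\label{closed}
A finite pointwise limit of a sequence in $\cK(\mathbf C)$ belongs to $\cK(\mathbf C)$.
\end{lemma}

\begin{proof}
The first order bounds and Gr\"onwall's inequality give $U(t)\le e^{C|t|}U(0)$ for all $U\in\cK(\mathbf C)$, with $C$ depending only on $\mathbf C$. Along a pointwise convergent sequence, the derivatives of each order are therefore uniformly bounded. By the Arzel\`a--Ascoli theorem the sequence converges in $C^\infty(B)$, and the inequalities pass to the limit.
\end{proof}

The next lemma iterates the Gaussian interpolation formula that underlies Kahane's convexity inequality \cite{Kah}. It assumes bounds on the \emph{derivatives} of the mean and covariance only.

\begin{lemma}\label{gauss}
Let $Y_t=(Y_{t,1},\dots,Y_{t,m})$, $t\in B$, be Gaussian vectors whose means $b_i(t)$ and covariances $\Gamma_{ij}(t)$ are smooth and satisfy
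\[
|\partial_t^\beta b_i|\le\Lambda_\beta\,,\qquad|\partial_t^\beta\Gamma_{ij}|\le\Lambda_\beta\qquad\text{for all }i,j\text{ and all }\beta\neq0\,.
\]
Let $\kappa>0$ and $\lambda_1,\dots,\lambda_m\ge0$. Then
\[
U(t)=\E\Big[\Big(\kappa+\sum_i\lambda_ie^{Y_{t,i}}\Big)^{-s}\Big]
\]
belongs to $\cK(\mathbf C)$, where $\mathbf C$ depends only on $s$ and $(\Lambda_\beta)$.
\end{lemma}

\begin{proof}
For $\xi\in\R^m$ put
\[
\Phi(\xi)=\Big(\kappa+\sum_j\lambda_je^{\xi_j}\Big)^{-s}\,,\qquad p_i(\xi)=\frac{\lambda_ie^{\xi_i}}{\kappa+\sum_j\lambda_je^{\xi_j}}\,,
\]
so that $p_i\ge0$ and $\sum_ip_i\le1$. Write $\partial_i=\partial/\partial\xi_i$. For a monomial $\Psi=p_{j_1}\cdots p_{j_l}\Phi$ we have
\[
\partial_i\Psi=\sum_{r=1}^l\delta_{ij_r}\Psi-(s+l)\,p_i\Psi\,.
\]
The terms on the right are multiples of monomials of degree at most $l+1$. Their absolute values, summed also over $i$, add up to at most $(s+2l)\Psi$. By induction on $k$,
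\begin{equation}\label{ellone}
\sum_{i_1,\dots,i_k}|\partial_{i_1}\cdots\partial_{i_k}\Phi|\le s(s+2)\cdots(s+2k-2)\,\Phi\,.
\end{equation}
In particular, $\Phi$ and all its derivatives are bounded.

Let a dot denote the derivative in one coordinate of $t$. If $\Psi$ is any smooth function that is bounded together with all its derivatives, then
\begin{equation}\label{heat}
\big(\E\Psi(Y_t)\big)^{\textstyle\cdot}=\sum_i\dot b_i\,\E\,\partial_i\Psi(Y_t)+\frac12\sum_{i,j}\dot\Gamma_{ij}\,\E\,\partial_i\partial_j\Psi(Y_t)\,.
\end{equation}
Indeed, for plane waves this is read off from the characteristic function. It extends to $C_c^\infty$ by Fourier inversion, and then, in integrated form, to general $\Psi$ by a cutoff. The covariance is allowed to be degenerate.

Iterating \eqref{heat}, we see that $U$ is smooth and that
\[
\partial_t^\beta U(t)=\sum_{k\le2|\beta|}\ \sum_{i_1,\dots,i_k}A^\beta_{i_1\dots i_k}(t)\,\E\,\partial_{i_1}\cdots\partial_{i_k}\Phi(Y_t)\,.
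\]
Each further derivative replaces the coefficient $A_{i_1\dots i_k}$ by
\[
\dot A_{i_1\dots i_k}+\dot b_{i_k}A_{i_1\dots i_{k-1}}+\tfrac12\dot\Gamma_{i_{k-1}i_k}A_{i_1\dots i_{k-2}}\,,
\]
where undefined terms are zero. No index is summed in this recursion. So $A^\beta_{i_1\dots i_k}$ is a polynomial, depending only on $\beta$ and $k$, in derivatives of positive order of the $b_{i_r}$ and $\Gamma_{i_ri_{r'}}$. It is therefore bounded in terms of the constants $\Lambda$ alone, and \eqref{ellone} finishes the proof.
\end{proof}

\subsection{Smoothness in the metric and the points}

\begin{proposition}\label{families}
For every smooth family $(g_t,\bx_t)$ of metrics and distinct points, the function $t\mapsto F(g_t,\bx_t)$ is smooth.
\end{proposition}

\begin{proof}
We work near $t=0$.

\emph{Step 1: fixing the points.} Choose disjoint charts around the points $x_{0,j}$, and in each chart a cutoff $\theta_j$ equal to $1$ at $x_{0,j}$. Define $\psi_t(y)=y+\theta_j(y)(x_{t,j}-x_{0,j})$ in the $j$th chart, and $\psi_t(y)=y$ elsewhere. For small $t$ this is a diffeomorphism, and \eqref{diffeo} gives
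\[
F(g_t,\bx_t)=F(\psi_t^*g_t,\bx_0)\,.
\]
As $\psi_t^*g_t$ is again a smooth family, we may assume that $\bx_t=\bx$ is constant.

The function $k_t$ is the zero-mean solution of $\Delta_tk_t=-\frac Q2\big(K_t-4\pi\chi(\Sigma)/v_t(\Sigma)\big)$, so it forms a smooth family by Lemma \ref{poisson}. With Proposition \ref{green}, this shows that the factor $Z(g_t)e^{S(g_t,\bx)}$ in \eqref{moment} is smooth. It remains to treat
\[
U(t)=\E\Big[\Big(\int e^{H_t}dM_t\Big)^{-s}\Big]\,,\qquad H_t=H_{g_t,\bx}\,,
\]
which is finite for each $t$ by Proposition \ref{construction}.

\emph{Step 2: a uniform bound.} Let $\nu_y^\delta$ be the uniform probability measure on the circle with centre $y$ and radius $\delta$ for the \emph{fixed} metric $g_0$. Let $X_t^\delta(y)$ be the average of $X_{g_t}$ against $\nu_y^\delta$. Its covariance is
\[
G_t^\delta(y,y')=\iint G_t\,d\nu_y^\delta\,d\nu_{y'}^\delta\,.
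\]
The Dirichlet energies of $g_t$ and $g_0$ are comparable, and by duality so are the variances of the increments of $X_t^\delta$ and $X_0^\delta=X_{g_0,\delta}$. Thus $X_t^\delta$ is H\"older-regular. For $y\notin\{x_1,\dots,x_N\}$ put
\[
Y_t^\delta(y)=\gamma X_t^\delta(y)-\frac{\gamma^2}2G_t^\delta(y,y)+H_t(y)+\log\frac{dv_t}{dv_0}(y)\,.
\]
The bound \eqref{bounded} applies to the terms $G_t(y,x_j)$ of $H_t$. It also applies to $G_t^\delta$, because the measures $\nu_y^\delta$ do not depend on $t$. The remaining deterministic terms are smooth families on $\Sigma$. So, on a small ball $B$, each $t$-derivative of positive order of the mean and covariance of $Y_t^\delta$ is bounded, uniformly in $\delta$ and in the points. Let $\cK=\cK(\mathbf C)$ be the class that Lemma \ref{gauss} associates with these bounds.

Let $\kappa>0$, and let $\theta\ge0$ be continuous and vanish near the $x_j$. Then
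\begin{equation}\label{approx}
t\mapsto\E\Big[\Big(\kappa+\int\theta\,e^{Y_t^\delta}dv_0\Big)^{-s}\Big]\quad\text{belongs to }\cK\,.
\end{equation}
Indeed, if the integral is replaced by a Riemann sum, this is Lemma \ref{gauss}. The integrand is almost surely continuous, so bounded convergence and Lemma \ref{closed} give \eqref{approx}.

\emph{Step 3: removing the cutoffs.} By Lemma \ref{closed}, we only need convergence for each fixed $t$. The difference $G_t-G_0$ is bounded and the distances $d_t$ and $d_0$ are comparable. So by \eqref{cov}, the covariances of $X_t^\delta$ and $X_{g_t,\delta}$ are both equal to $-\log\max(d_0,\delta)+O(1)$. Away from the diagonal, both converge uniformly to $G_t$. Proposition \ref{unique} therefore shows that
\[
e^{\gamma X_t^\delta(y)-\frac{\gamma^2}2G_t^\delta(y,y)}\,dv_t(y)\longrightarrow M_t\qquad\text{in law as }\delta\to0\,.
\]
Since $\theta e^{H_t}$ is continuous and $\kappa>0$, the function in \eqref{approx} converges pointwise to
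\[
\E\Big[\Big(\kappa+\int\theta\,e^{H_t}dM_t\Big)^{-s}\Big]\,,
\]
which thus lies in $\cK$. Now let $\theta$ increase to $1$ on $\Sigma\setminus\{x_1,\dots,x_N\}$, and then let $\kappa$ decrease to $0$. By bounded and then monotone convergence, the limit is $U$. Two more applications of Lemma \ref{closed} give $U\in\cK$. In particular $U$ is smooth.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(1)]
Use charts for $\bx$, so that $(g^{-1},\bx)$ ranges over an open subset of a Fr\'echet space. By Proposition \ref{families} for affine families, all iterated directional derivatives exist, and they are symmetric and multilinear in the directions. Let $J(v)$ be the $n$th derivative, as a function of the tuple $v$ formed by the base point and the $n$ directions. By the same proposition, $J$ is continuous along smooth curves.

A standard argument \cite[2.8]{KM} shows that $J$ is then continuous. Otherwise there are $v_m\to v$ with $|J(v_m)-J(v)|$ bounded away from zero. Passing to a subsequence, we may assume $\|v_m-v\|_{C^m}\le e^{-m^2}$. Take $\rho\in C_c^\infty((\frac34,\frac32))$ with $\rho(1)=1$. The curve $v+\sum_m\rho(2^mt)(v_m-v)$ is smooth, and it equals $v$ at $t=0$ and $v_m$ at $t=2^{-m}$. This is a contradiction.
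\end{proof}

\section{Conformal Ward identities}\label{sec_ward}

From here on we use only that $F$ is smooth, positive, and satisfies \eqref{diffeo} and \eqref{weyl}. For a vector field $u$ and a function $\omega$, let $L$ and $\cA$ be as in \eqref{defL}, and put
\[
\cD=\sum_j\Big(u^a(x_j)\frac{\partial}{\partial x_j^a}+\Delta_{\alpha_j}\omega(x_j)\Big)\,.
\]

\begin{lemma}
For every metric $g$ and all complex $u$ and $\omega$,
\begin{equation}\label{noether}
DF[Lg^{-1}]=\big(\cD-\cA(g)\big)F\,.
\end{equation}
\end{lemma}

\begin{proof}
By linearity we may take $u$ and $\omega$ real. Let $\psi_t$ be the flow of $u$, and put $g_t=e^{-t\omega}\psi_t^*g$. Then $\partial_t|_0\,g_t^{-1}=Lg^{-1}$, so by the chain rule the left-hand side is $\partial_t|_0F(g_t,\bx)$. Computing this derivative from \eqref{weyl} and \eqref{diffeo} gives the right-hand side.
\end{proof}

\subsection{Stress-Energy Tensor}

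We pass to $\log F$, for which \eqref{noether} turns into Cauchy--Riemann equations.

\begin{proof}[Proof of Theorem \ref{main}(2)]
Let $\Theta^{(n)}$ be the kernel of $D^n\log F$ with respect to $v_g$. We have
\begin{equation}\label{cumulant}
D^nF[f_1,\dots,f_n]=F\sum_{\mathcal P}\prod_{I\in\mathcal P}D^{|I|}\log F\,[(f_k)_{k\in I}]\,,
\end{equation}
where $\mathcal P$ runs over the partitions of $\{1,\dots,n\}$. It is therefore enough to prove that each $\Theta^{(n)}$ is smooth. Let $z_k$ range over conformal discs $O_k$ with disjoint closures, and let the $x_j$ vary outside these closures. If $u$ and $\omega$ are supported in $O_1$, then $\cD=0$, and \eqref{noether} reads
\begin{equation}\label{local}
D\log F\,[Lg^{-1}]=-\cA(g)\,.
\end{equation}

Suppose first that $n\ge2$. Neither $Lg^{-1}$ nor $\cA(g)$ changes when $g$ is perturbed outside $O_1$. Differentiating \eqref{local} in directions $f_k$ supported in $O_k$, $k\ge2$, thus gives
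\[
D^n\log F\,[Lg^{-1},f_2,\dots,f_n]=0\,.
\]
Taking $u=0$, we see that the components of $\Theta^{(n)}$ whose first pair of indices is $z\bar z$ vanish. Next take $u$ and $\omega$ as in Lemma \ref{calculus}. Then $Lg^{-1}=-Pu$ and $(Pu)^{zz}dv_g=4\partial_{\bar z}u^z\,d^2z$, so the components whose first pair is $zz$ are annihilated by $\partial_{\bar z_1}$. By conjugation, those whose first pair is $\bar z\bar z$ are annihilated by $\partial_{z_1}$. The same holds in the other variables. So every component of $\Theta^{(n)}$ is a harmonic distribution on $O_1\times\dots\times O_n$, and by Weyl's lemma a harmonic function.

For $n=1$, the same choices in \eqref{local}, together with Lemma \ref{calculus}(c), give
\begin{equation}\label{onepoint}
g^{ab}\Theta^{(1)}_{ab}=-\frac c{48\pi}K_g\,,\qquad
\partial_{\bar z}\Theta^{(1)}_{zz}=\frac c{192\pi}e^\sigma\partial_zK_g=-\frac c{48\pi}\partial_{\bar z}\Big(\partial_z^2\sigma-\tfrac12(\partial_z\sigma)^2\Big)\,,
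\end{equation}
and the conjugate equation for $\Theta^{(1)}_{\bar z\bar z}$.

In all cases, then, a component $\Theta$ of $\Theta^{(n)}$ differs from a harmonic function of $\bz$ by a smooth function $\tau(\bz)$ that does not depend on $\bx$. Let $\rho$ be a smooth radial function on $\C$ with small support and integral one. The mean value property in each variable gives, away from the boundaries of the discs,
\[
\Theta=\Theta*\rho^{\otimes n}+\tau-\tau*\rho^{\otimes n}\,.
\]
The first term on the right equals $D^n\log F\,[f_{1,z_1},\dots,f_{n,z_n}]$, where $f_{k,z_k}$ is $e^{-\sigma}\rho(\cdot-z_k)$ times a constant tensor in the chart $O_k$. These tensors depend smoothly on $z_k$. So this term is jointly smooth in $(\bz,\bx)$ by Theorem \ref{main}(1).
\end{proof}

\subsection{Conformal Ward identities}

\begin{proof}[Proof of Theorem \ref{main}(3)]
Let $f_1,\dots,f_n$ be of type $zz$, with disjoint supports that avoid the $x_j$. Set $u=\cG f_1$ and $\omega=\nabla_zu^z$, both computed in the given hyperbolic metric and then held fixed.

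Identity \eqref{noether} holds at every metric, so we may differentiate it in the directions $f_2,\dots,f_n$. The tensor $Lg^{-1}$ is linear in $g^{-1}$, and $\cD$ does not depend on the metric. Mixed derivatives of $\cA$ vanish, because $\cA$ is the integral of a local expression in the metric and the supports are disjoint. The Leibniz rule gives
\begin{align*}
&D^nF[Lg^{-1},f_2,\dots,f_n]+\sum_{i=2}^nD^{n-1}F[f_2,\dots,Lf_i,\dots,f_n]\\
&\qquad=\big(\cD-\cA(g)\big)D^{n-1}F[f_2,\dots,f_n]-\sum_{i=2}^nD\cA[f_i]\,D^{n-2}F[(f_k)_{k\neq1,i}]\,.
\end{align*}
By Lemma \ref{calculus}(a) and \eqref{PG}, $Lg^{-1}=\Pi f_1-f_1$. By Lemma \ref{calculus}(c), $\cA(g)=0$, since $K_g$ is constant. Therefore
\begin{align*}
D^nF[f_1,\dots,f_n]&=\sum_{i=2}^nD\cA[f_i]\,D^{n-2}F[(f_k)_{k\neq1,i}]\\
&\quad+\sum_{i=2}^nD^{n-1}F[f_2,\dots,Lf_i,\dots,f_n]\\
&\quad-\cD\,D^{n-1}F[f_2,\dots,f_n]\\
&\quad+D^nF[\Pi f_1,f_2,\dots,f_n]\,.
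\end{align*}
Multiply by $(4\pi)^{n-1}$ and insert \eqref{defT}. Use Lemma \ref{calculus}(c) in the first line. Use Lemma \ref{calculus}(b) in the second, which is permitted because $\supp Lf_i\subset\supp f_i$ and the kernel is smooth at distinct points. In the first three lines $u$ is evaluated only outside $\supp f_1$, where
\[
u^y(y)=\int\cG(y,z_1)f_1^{z_1z_1}(z_1)\,dv_g(z_1)
\]
may be differentiated under the integral. The four lines then become the four lines of \eqref{ward}, integrated against $\prod_kf_k^{z_kz_k}(z_k)\,dv_g(\bz)$.

On a product of disjoint discs, such products span a dense space of test functions. So \eqref{ward} holds in the sense of distributions on the set of distinct points. By Theorem \ref{main}(2), all terms other than the modular one are smooth in $(\bz,\bx)$ there. Hence the modular term is smooth as well, and the identity holds pointwise.
\end{proof}

Since $\cG$ is not holomorphic in its first variable, \eqref{ward} does not by itself show that the left-hand side is meromorphic in all the $z_k$. This was argued in \cite{EO}, and it follows from the proofs above.

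\begin{corollary}
Let $g$ be hyperbolic. In each variable $z_k$, the function $\langle\prod_kT(z_k)\bV\rangle_g$ is a meromorphic quadratic differential. Its poles have order at most four at the other $z_i$, and at most two at the $x_j$.
\end{corollary}

\begin{proof}
As $K_g$ is constant, \eqref{onepoint} shows that $\Theta^{(1)}_{zz}$ is holomorphic. We saw the same for the $zz$ components of $\Theta^{(n)}$, $n\ge2$. By \eqref{cumulant}, the correlation function is holomorphic at distinct points. By symmetry it suffices to bound the poles in $z_1$. By \eqref{Pi}, the modular term is, as a function of $z_1$, a linear combination of the $q_r$, so it is bounded. The other terms on the right of \eqref{ward} are $O(|z_1-z_i|^{-4})$ near $z_i$ and $O(|z_1-x_j|^{-2})$ near $x_j$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AB} L. Ahlfors and L. Bers, \emph{Riemann's mapping theorem for variable metrics}, Ann. of Math. 72 (1960).

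\bibitem{BGKR} G. Baverez, C. Guillarmou, A. Kupiainen and R. Rhodes, \emph{Semigroup of annuli in Liouville CFT}, arXiv:2403.10914.

\bibitem{BGKRX} G. Baverez, C. Guillarmou, A. Kupiainen, R. Rhodes and Y. Xie, \emph{Virasoro conformal blocks and modular functor from Liouville CFT}, arXiv:2610.03540.

\bibitem{BPZ} A. A. Belavin, A. M. Polyakov and A. B. Zamolodchikov, \emph{Infinite conformal symmetry in two-dimensional quantum field theory}, Nuclear Phys. B 241 (1984).

\bibitem{BGV} N. Berline, E. Getzler and M. Vergne, \emph{Heat Kernels and Dirac Operators}, Springer, 1992.

\bibitem{Besse} A. L. Besse, \emph{Einstein Manifolds}, Springer, 1987.

\bibitem{DKRV} F. David, A. Kupiainen, R. Rhodes and V. Vargas, \emph{Liouville quantum gravity on the Riemann sphere}, Comm. Math. Phys. 342 (2016).

\bibitem{DK} D. DeTurck and J. Kazdan, \emph{Some regularity theorems in Riemannian geometry}, Ann. Sci. \'Ecole Norm. Sup. 14 (1981).

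\bibitem{EO} T. Eguchi and H. Ooguri, \emph{Conformal and current algebras on a general Riemann surface}, Nuclear Phys. B 282 (1987).

\bibitem{Gaw} K. Gaw\k{e}dzki, \emph{Lectures on conformal field theory}, in Quantum Fields and Strings: A Course for Mathematicians, Amer. Math. Soc., 1999.

\bibitem{GRV} C. Guillarmou, R. Rhodes and V. Vargas, \emph{Polyakov's formulation of $2d$ bosonic string theory}, Publ. Math. IH\'ES 130 (2019), arXiv:1607.08467.

\bibitem{JS} J. Junnila and E. Saksman, \emph{Uniqueness of critical Gaussian chaos}, Electron. J. Probab. 22 (2017). Preprint version: \emph{The uniqueness of the Gaussian multiplicative chaos revisited}, arXiv:1506.05099.

\bibitem{Kah} J.-P. Kahane, \emph{Sur le chaos multiplicatif}, Ann. Sci. Math. Qu\'ebec 9 (1985).

\bibitem{KM} A. Kriegl and P. W. Michor, \emph{The Convenient Setting of Global Analysis}, Amer. Math. Soc., 1997.

\bibitem{KO} A. Kupiainen and J. Oikarinen, \emph{Stress-Energy in Liouville Conformal Field Theory}, J. Stat. Phys. 180 (2020), arXiv:1911.05359.

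\bibitem{KRV} A. Kupiainen, R. Rhodes and V. Vargas, \emph{Local conformal structure of Liouville quantum gravity}, Comm. Math. Phys. 371 (2019), arXiv:1512.01802.

\bibitem{Oik19} J. Oikarinen, \emph{Smoothness of correlation functions in Liouville Conformal Field Theory}, Ann. Henri Poincar\'e 20 (2019), arXiv:1807.10559.

\bibitem{Oik} J. Oikarinen, \emph{Stress-Energy in Liouville Conformal Field Theory on Compact Riemann Surfaces}, arXiv:2108.06767.

\bibitem{RV} R. Rhodes and V. Vargas, \emph{Gaussian multiplicative chaos and applications: a review}, Probab. Surv. 11 (2014).

\bibitem{WX} B. Wu and S. Xu, \emph{Ward identities: a geometric point of view and applications}, arXiv:2608.11550.

\end{thebibliography}

\end{document}
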